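\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
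\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Curved connections and higher index theorems]
{Curved connections on the Weyl bundle and higher algebraic index theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the higher algebraic index theorem of Pflaum,
Posthuma and Tang for symplectic manifolds and orbifolds. We extend their
cyclic cocycles to connections on the Weyl bundle which need not be flat.
The theorem then follows as in Chern--Weil theory, by joining the Fedosov
connection to a quadratic one along a straight line. The proof uses no Lie
algebra cohomology, no Gauss--Manin connection and no quantization twisted
by a vector bundle. For orbifolds it also shows that the original formula
has to be corrected by half the first Chern class of the normal bundle.
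\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, and let
$\calA^\hbar$ be the deformation quantization given by a Fedosov connection
with Weyl curvature $\Omega$. The algebraic index theorem of {\sc Fedosov}
\cite{Fe96} and {\sc Nest--Tsygan} \cite{NT95} computes the trace of a
difference of idempotents over $\calA^\hbar$. Its higher version \cite{NT96}
allows any cyclic cocycle in place of the trace, and is the algebraic
counterpart of the localized index theorem of {\sc Connes--Moscovici}
\cite{CM}. In \cite{PPT10}, {\sc Pflaum--Posthuma--Tang} attached an explicit
cyclic cocycle $\sfQ(\alpha)$ to every sequence
$\alpha=(\alpha_0,\alpha_2,\ldots,\alpha_{2k})$ of closed forms, and proved
\begin{equation}\label{eq:main}
 \la \sfQ(\alpha),P_1-P_2\ra=\sum_{l=0}^k\frac{1}{(\tpi)^l}\int_M
 \alpha_{2l}\wedge\hat A(M)\Ch(V_1-V_2)
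 \exp\Big(-\frac{\Omega}{\tpi\,\hbar}\Big).
\end{equation}
Here $P_1,P_2$ are idempotent matrices over $\calA^\hbar$ which agree outside
a compact set, and $V_1,V_2$ are the vector bundles given by their leading
terms. Their main result is the extension of \eqref{eq:main} to orbifolds.

In this paper we prove both theorems by a homotopy. The cocycle
$\sfQ(\alpha)$ is the integral of $\alpha$ against a form-valued cochain
$\Psi$, which is defined for a flat connection and flat sections of the Weyl
bundle. There is little room to deform such data. We therefore construct a
cochain $\Phi$ for an \emph{arbitrary} connection and \emph{arbitrary}
sections. Integration by parts shows that $\Phi$ is a chain map. So
$\Phi(\Ch P)$ is a closed form, and its class does not change when the
connection and the idempotent $P$ are deformed, independently of each other.
For the Fedosov connection this form is $e^{\Omega/\hbar}\Psi(\Ch P)$. Now
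shrink $P$ to its leading term $p$, and move the connection linearly to the
sum of the symplectic connection and the Grassmann connection of $p$. The
form becomes a Gaussian integral, and we get
\[
 e^{\Omega/\hbar}\,\Psi(\Ch P)=
 {\det}^{1/2}\Big(\frac{R/2}{\sinh(R/2)}\Big)\tr\big(p\,e^{(dp)^2}\big)
 +\text{an explicit exact form},
\]
where $R$ is the symplectic curvature. This is \eqref{eq:main}.

The same homotopy works on the inertia orbifold, and gives Theorem
\ref{thm:orb}. That theorem differs from the formula printed in \cite{PPT10}
in one term: the restriction $\iota^*\Omega$ is replaced by
$\iota^*\Omega+\frac{\hbar}{2}\tr R^\perp$, where $R^\perp$ is the curvature
of the normal bundle. This changes nothing for manifolds or for cotangent
bundles of orbifolds. In general the term is necessary, as an example in
Remark \ref{rem:half} shows.

Let us compare with earlier proofs. The one in \cite{PPT10} follows
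{\sc Feigin--Felder--Shoikhet} \cite{FFS}, as does the independent work of
{\sc Willwacher} \cite{Wi}. It reduces to the idempotent $1$ in a
quantization twisted by a vector bundle, by a theorem of
{\sc Chen--Dolgushev} \cite{CD}, and then identifies a class in the relative
Lie algebra cohomology of matrices over the Weyl algebra. Closest to ours are
the proofs of {\sc Grady--Li--Li} \cite{GLL} and {\sc Gui--Li--Xu}
\cite{GLX}, and the orbifold version of {\sc Li--Yang} \cite{LY}; see
\cite{Zh} for a recent physical account. The argument of \cite{GLX}
constructs a universal Lie algebra cocycle from the same integrals over the
circle. It finds the leading term in $\hbar$ of its value at $1$ from Feynman
diagrams, and shows with Getzler's Gauss--Manin connection that the higher
terms are exact. In our proof the chain map property, which all these
approaches need in the flat case, does the work of the later steps as well.
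It applies to every idempotent directly, and there are no higher terms to
remove.

Several ingredients are borrowed. The integrals over the circle, their
symmetries and the sum over cycles which gives $\hat A$ go back to
\cite{FFS}. Lemma \ref{lem:parts} is a variant of the integration by parts
in \cite{FFS,GLX}. The shape of $\Phi$ is that of the cocycle of
{\sc Jaffe--Lesniewski--Osterwalder} \cite{JLO}, in the version with
curvature due to {\sc Quillen} \cite{Qu} and {\sc Gorokhovsky} \cite{Go}
(see also \cite{MS}), and our bookkeeping follows {\sc Getzler--Szenes}
\cite{GS}. The twisted trace is due to {\sc Fedosov} \cite{Fe00}. What we add
is the combination of this curved cocycle with the integrals of \cite{FFS},
and the resulting homotopy. From \cite{PPT10} we take only definitions. We do
not discuss its other results, namely that $\sfQ$ is a quasi-isomorphism and
the applications to elliptic operators.

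The plan is the following. Section \ref{sec:weyl} contains the computations
with the Weyl algebra. In Section \ref{sec:conn} we define $\Phi$, prove that
it is a chain map and compare it with $\Psi$. Sections \ref{sec:index} and
\ref{sec:orb} prove the index theorem for manifolds and for orbifolds. The
appendix fixes our conventions on cyclic homology.

\section{Cyclic cochains on the Weyl algebra}\label{sec:weyl}

\subsection{The Weyl bundle}
Put $\K=\C((\hbar))$. Let $X$ be a manifold, and $T\to X$ a symplectic vector
bundle with a symplectic connection $\nabla$ of curvature $R$. We write $y^a$
for the fibre coordinates in a local symplectic frame,
$\partial_a=\partial/\partial y^a$ and $\Pi^{ab}=\{y^a,y^b\}$. The Weyl bundle
$\calW^+=\calW^+(T)$ has fibre $\C[[y,\hbar]]$, with the Moyal product
defined by $\exp(\frac\hbar2\Pi^{ab}\partial_a\otimes\partial_b)$. We denote
this product by juxtaposition, and put $\calW=\calW^+[\hbar^{-1}]$. For
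$Y\in\mathfrak{sp}(T)$ write $Y^c_b=\Pi^{ca}S_{ab}$, and set
\[
 \hat Y=\frac1{2\hbar}S_{ab}y^ay^b,\qquad\text{so that}\quad
 [\hat Y,y^c]=-Y^c_by^b .
\]
The map $Y\mapsto\hat Y$ preserves brackets. On $\calW$ one has
$\nabla^2=\ad\hat R$ and $\nabla\hat R=0$.

We allow coefficients in a bundle $\calB$ of unital $\K$-algebras. It carries
a connection $\nabla$ by derivations, a parallel trace $\Tr:\calB\to\K$, and
a form $R_\calB\in\Omega^2(X;\calB)$ with $\nabla^2=\ad R_\calB$ and
$\nabla R_\calB=0$. Only two cases occur. For manifolds, $\calB=M_r(\K)$ with
$\nabla=d$ and $R_\calB=0$. For orbifolds, $\calB$ is the algebra
\eqref{eq:B} below. Tensor products are completed and pole orders in $\hbar$
are locally bounded, so that all contractions below converge
$\hbar$-adically.

Adjoin odd variables $\psi^a=dy^a$, which anticommute with the $1$-forms on
$X$, and consider the algebra
\[
 \calE=\Omega^\bullet(X;\calW\otimes\calB\otimes\Lambda T^*).
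\]
The parity $|x|$ of $x\in\calE$ is its total degree in $\psi$ and in forms on
$X$, and commutators are graded. Both $\nabla$ and $\delta=\psi^a\partial_a$
are odd derivations of $\calE$, with $\delta^2=\nabla\delta+\delta\nabla=0$.
An odd operator $L$ acts on a tensor $x=x_0\otimes\cdots\otimes x_k$ by
\[
 Lx=\sum_i\varepsilon_i\,x_0\otimes\cdots\otimes Lx_i\otimes\cdots\otimes x_k,
 \qquad \varepsilon_i=(-1)^{|x_0|+\cdots+|x_{i-1}|}.
\]

\subsection{Integrals over the circle}
Define $\mu(x_0\otimes\cdots\otimes x_k)\in\Omega^\bullet(X;\K)$ as follows.
Set $y=0$ in each factor, multiply the factors in their order, and apply
$\Tr$. Then apply the map $\Pf$ which replaces
$\psi^{a_1}\cdots\psi^{a_{2j}}$ by the Pfaffian of the matrix
$(\hbar\Pi^{a_sa_t})_{s,t}$ and kills odd monomials in $\psi$. Expansion of a
Pfaffian along its first row reads
\begin{equation}\label{eq:pf}
 \Pf(\psi^b\xi)=\hbar\,\Pi^{ba}\Pf(\partial\xi/\partial\psi^a).
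\end{equation}
Let $\partial^{(i)}_a$ be $\partial_a$ acting on the $i$-th factor, and put
$\Pi_{ij}=\Pi^{ab}\partial_a^{(i)}\partial_b^{(j)}=-\Pi_{ji}$. Let $\beta$ be
the odd function of period $1$ with $\beta(u)=\frac12-u$ for $0<u<1$.

\begin{definition}\label{def:bracket}
For $x_0,\ldots,x_k\in\calE$ put
\[
 \la x_0,\ldots,x_k\ra=\int_{0=u_0<u_1<\cdots<u_k<1}
 \mu\big(e^H\,x_0\otimes\cdots\otimes x_k\big)\,du_1\cdots du_k,
\]
where $H=\hbar\sum_{i<j}\beta(u_j-u_i)\Pi_{ij}$. For an even $\bF\in\calE$ of
positive degree as a form on $X$, define the finite sum
\[
 \la x_0,\ldots,x_k\ra_\bF=\sum_{n_0,\ldots,n_k\ge0}
 \la x_0,\underbrace{\bF,\ldots,\bF}_{n_0},x_1,\ldots,
 x_k,\underbrace{\bF,\ldots,\bF}_{n_k}\ra .
\]
For sections $a_i$ of $\calW\otimes\calB$ put
$\tau_{2j}(a_0\otimes\cdots\otimes a_{2j})
=(-1)^j\la a_0,\delta a_1,\ldots,\delta a_{2j}\ra$.
\end{definition}

The $\tau_{2j}$ are the cochains of \cite[\S2.2]{PPT10}, multiplied by the
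trace of $\calB$. The operator $(\hbar\alpha)^{\wedge j}$ in that paper is
the Pfaffian of $(\hbar\Pi_{st})_{1\le s,t\le 2j}$.

\begin{lemma}\label{lem:easy}
Let $x=x_0\otimes\cdots\otimes x_k$.
\begin{enumerate}
\item $d\la x\ra=\la\nabla x\ra$.
\item $\la x\ra$ is invariant under cyclic permutations, with Koszul signs.
\item Let $e\in\calE$ have scalar coefficients in $\calB$. Insert $e$ after
$x_i$ with the Koszul sign $(-1)^{|e|(|x_0|+\cdots+|x_i|)}$, and sum the
brackets over $0\le i\le k$. The result is $\la x\ra$ if $e=1$, and is $0$ if
$e$ is homogeneous linear in $y$.
\item If $C\in\Omega^2(X;\K)$, then $\la x\ra_{\bF+C}=e^C\la x\ra_\bF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) holds because $\Pi$ and $\Tr$ are parallel. For (2), regard the
domain of integration as the space of cyclically ordered points on the circle
modulo rotation. The operator $H$ is invariant under rotation and under
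relabelling, since $\beta(u_j-u_i)\Pi_{ij}$ is symmetric in $i,j$, and $\Tr$
is a trace. In (3) the position $u$ of $e$ runs over the whole circle. For
$e=1$ the integrand does not depend on $u$. A linear $e$ must be
differentiated exactly once, which produces a factor
$\int_0^1\beta(u-u_j)\,du=0$. In (4) the integrand does not depend on the
positions of the copies of $C$, and $l$ copies range over a simplex of volume
$1/l!$.
\end{proof}

\begin{lemma}\label{lem:parts}
Suppose that $x_i=w_i+\delta v_i$ for $1\le i\le k$, and that $x_0$, $w_i$
and $v_i$ do not contain $\psi$. Then
\[
 \la\delta x\ra=\sum_{i=1}^k\varepsilon_i\Big(
 \la\ldots,x_{i-1}v_i,x_{i+1},\ldots\ra-
 \la\ldots,x_{i-1},v_ix_{i+1},\ldots\ra\Big).
\]
For $i=k$ the second bracket means
$\varepsilon_k^{|v_k|}\la v_kx_0,x_1,\ldots,x_{k-1}\ra$.
\end{lemma}

\begin{proof}
Let $x^{(i)}$ be $x$ with $v_i$ in place of $x_i$. Move the variable $\psi^b$
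in $\delta x$ to the front and apply \eqref{eq:pf}. Since
$\partial x_i/\partial\psi^a=\partial_av_i$, we find
\[
 \la\delta x\ra=\sum_{i=1}^k\varepsilon_i\sum_{j=0}^k
 \hbar\,\Pi^{ba}\big\la\partial^{(j)}_b\partial_a^{(i)}x^{(i)}\big\ra
 =-\sum_{i=1}^k\varepsilon_i\Big\la\hbar\sum_{j}\Pi_{ij}\,x^{(i)}\Big\ra .
\]
Now $\hbar\sum_j\Pi_{ij}=\partial H/\partial u_i$. So the $i$-th integrand is
a derivative in $u_i$, and we integrate it from $u_{i-1}$ to $u_{i+1}$, where
$u_{k+1}=1$. When two neighbouring points meet, their factor in $e^H$ becomes
the Moyal operator, because $\beta(0^+)=\frac12$. By the Leibniz rule, their
contractions with any third entry add up to the contraction of their product.
The endpoints therefore give the two stated terms. At $u_k=1$ one first moves
$v_k$ to the front, by the symmetry used for Lemma \ref{lem:easy}(2).
\end{proof}

\subsection{Quadratic elements}
Write $\hat A(R)=\det^{1/2}\big(\frac{R/2}{\sinh(R/2)}\big)$.

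\begin{lemma}\label{lem:gauss}
For $p\in\Gamma(\calB)$ and $C\in\Omega^2(X;\calB)$ one has
$\la p\ra_{\hat R+C}=\hat A(R)\Tr(p\,e^C)$.
\end{lemma}

\begin{proof}
The entries $p$ and $C$ do not depend on $y$, and $\hat R$ is even with
scalar coefficients. So the integral splits. The copies of $C$ give
$\Tr(p\,e^C)$, and by the symmetry of $H$ the copies of $\hat R$ give
\[
 Z=\sum_{k\ge0}\frac1{k!}\int_{[0,1]^k}
 e^H\hat R^{\otimes k}\big|_{y=0}\,du_1\cdots du_k .
\]
Expand $e^H$ as a sum over graphs without loops on the $k$ factors. Each
factor must be differentiated exactly twice, so only disjoint unions of
cycles contribute, and $\log Z$ is the sum over single cycles. On $j\geq 2$
labelled vertices there are $(j-1)!/2$ cycles, the double edge counting with
weight $\frac12$. The Fourier coefficients of $\beta$ are
$(\tpi\,\nu)^{-1}$ for $\nu\ne0$, and $0$ for $\nu=0$. Hence each cycle
contributes
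\[
 \tr(R^j)\int_{[0,1]^j}\beta(u_2-u_1)\cdots\beta(u_1-u_j)\,du
 =\tr(R^j)\sum_{\nu\neq0}(\tpi\,\nu)^{-j}.
\]
Summing over $j$,
\[
 \log Z=\sum_{j\ge2}\frac{\tr(R^j)}{2j}\sum_{\nu\ne0}(\tpi\,\nu)^{-j}
 =-\frac12\sum_{\nu\ge1}\tr\log\Big(1+\frac{R^2}{4\pi^2\nu^2}\Big).
\]
Euler's product for $\sinh$ gives $Z=\hat A(R)$.
\end{proof}

\section{The cyclic cocycle of a connection}\label{sec:conn}

\subsection{Arbitrary connections}
Let $\sfA\in\Omega^1(X;\calW\otimes\calB)$ be any $1$-form. Put
\[
 \bD=\nabla+\delta+\ad\sfA,\qquad
 F=\hat R+R_\calB+\nabla\sfA+\sfA^2,\qquad \bF=F+\delta\sfA .
\]
For a section $a$ of $\calW\otimes\calB$ one has
\begin{equation}\label{eq:bianchi}
 \bD^2a=[\bF,a],\qquad \bD\bF=\delta\hat R .
\end{equation}
The first identity follows by expanding $\bD^2$. The second is the sum of the
Bianchi identity $(\nabla+\ad\sfA)F=0$ and of
$\delta F=\delta\hat R-(\nabla+\ad\sfA)\delta\sfA$.

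\begin{definition}
For arbitrary sections $a_0,\ldots,a_k$ of $\calW\otimes\calB$ put
\[
 \Phi_\sfA(a_0\otimes\cdots\otimes a_k)=(-1)^{k(k+1)/2}
 \la a_0,\bD a_1,\ldots,\bD a_k\ra_\bF\in\Omega^\bullet(X;\K).
\]
\end{definition}

This cochain is normalized, since $\bD1=0$. It vanishes for
$k>\dim X+\operatorname{rank}T$, since each $\bD a_i$ has degree one.

\begin{theorem}\label{thm:chain}
For every chain $c$ of degree $k$,
\[
 \Phi_\sfA\big((b+B)c\big)=(-1)^{k+1}\,d\,\Phi_\sfA(c).
\]
\end{theorem}

\begin{proof}
Let $\phi$ denote $\Phi_\sfA$ without the sign $(-1)^{k(k+1)/2}$. The claim
is equivalent to $\phi(Bc)=\phi(bc)+d\phi(c)$. Take
$c=a_0\otimes\cdots\otimes a_k$, and put $x_0=a_0$ and $x_i=\bD a_i$ for
$i\geq1$. Call a \emph{string} any tensor obtained from
$x_0\otimes\cdots\otimes x_k$ by inserting copies of $\bF$ to the right of
$x_0$. Let $\mathbf x$ be the sum of all strings, so that
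$\phi(c)=\la\mathbf x\ra$. Abbreviate
\[
 \Sigma=\sum_{i=1}^k(-1)^{i-1}
 \la x_0,\ldots,x_{i-1},[\bF,a_i],x_{i+1},\ldots,x_k\ra_\bF .
\]
We compute $\la\bD\mathbf x\ra$ in two ways.

First use \eqref{eq:bianchi}. The terms in which $\bD$ acts on a copy of
$\bF$ insert the linear element $\delta\hat R$ at every place of every
string. They sum to zero by Lemma \ref{lem:easy}(3). The terms in which $\bD$
acts on $x_1,\ldots,x_k$ give $\Sigma$. The remaining term is
$\la\bD a_0,\ldots,\bD a_k\ra_\bF$. Insert $1$ at every place in it and
rotate this $1$ to the front. By Lemma \ref{lem:easy}(2) and (3), the term
equals $\phi(Bc)$. Thus
\begin{equation}\label{eq:first}
 \la\bD\mathbf x\ra=\phi(Bc)+\Sigma .
\end{equation}

Next apply Lemma \ref{lem:parts} to each string, with $v=a_i$ for the entry
$\bD a_i$ and $v=\sfA$ for each entry $\bF$. There are three kinds of terms.
\begin{enumerate}
\item[(a)] $\sfA$ multiplies a neighbour. In the sum over all strings, each
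entry $z$ of each string is multiplied by $\sfA$ once from each side. If
$\varepsilon$ is the sign of the entries preceding $z$, this replaces $z$ by
$\varepsilon\big((-1)^{|z|}z\sfA-\sfA z\big)=-\varepsilon[\sfA,z]$. This
includes $z=x_0$, where the two signs in the last term of Lemma
\ref{lem:parts} cancel. These terms sum to $-\la(\ad\sfA)\mathbf x\ra$.
\item[(b)] $a_i$ multiplies a neighbouring $\bF$. These terms sum to
$\Sigma$.
\item[(c)] $a_i$ multiplies a neighbouring $x_j$. These terms sum to
\begin{multline*}
 \qquad\la a_0a_1,x_2,\ldots\ra_\bF
 +\sum_{i=1}^{k-1}(-1)^i\la\ldots,x_ia_{i+1}+a_ix_{i+1},\ldots\ra_\bF\\
 +(-1)^k\la a_ka_0,x_1,\ldots,x_{k-1}\ra_\bF,
\end{multline*}
which is $\phi(bc)$ because $\bD$ is a derivation. (For $k=0$ there are no
such terms.)
\end{enumerate}
Adding $\la\nabla\mathbf x\ra=d\phi(c)$, we obtain
$\la\bD\mathbf x\ra=d\phi(c)+\Sigma+\phi(bc)$. Comparison with
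\eqref{eq:first} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:homotopy}
Let $\sfA(s)$, $0\le s\le1$, be a smooth family of $1$-forms, and $P(s)$ a
smooth family of idempotent sections of $\calW\otimes\calB$. Then
\[
 \Phi_{\sfA(1)}\big(\Ch P(1)\big)-\Phi_{\sfA(0)}\big(\Ch P(0)\big)=d\eta,
\]
where $\eta$ is given by a local formula in the two families.
\end{corollary}

\begin{proof}
Pull $T$ and $\calB$ back to $X\times[0,1]$. There the families form a single
$1$-form $\sfA$ and a single idempotent $P$. Since $(b+B)\Ch P=0$, the form
$\Phi_\sfA(\Ch P)$ is closed. Take for $\eta$ its integral over $[0,1]$.
\end{proof}

\subsection{Flat connections}
Now let $\sfA=A/\hbar$, and assume that $F=\Omega/\hbar$ with
$\Omega\in\Omega^2(X;\K)$. Then $\Omega$ is closed, and $D=\nabla+\ad\sfA$ is
flat. For $D$-flat sections $a_0,\ldots,a_k$, the cochain of
\cite[\S3.3]{PPT10} is
\begin{equation}\label{eq:psi}
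 \Psi(a_0\otimes\cdots\otimes a_k)=\sum_{i\equiv k\bmod2}\hbar^{-i}\,
 \tau_{k+i}\big((a_0\otimes\cdots\otimes a_k)\times(A)_i\big).
\end{equation}
The product $\times(A)_i$ is the signed sum of all shuffles of
$a_1,\ldots,a_k$ with $i$ copies of $A$. The $1$-forms are multiplied in the
order in which they occur.

\begin{proposition}\label{prop:flat}
On flat sections, $\Phi_\sfA=e^{\Omega/\hbar}\Psi$. In particular
$\Psi((b+B)c)=(-1)^{k+1}d\Psi(c)$ for $c$ of degree $k$.
\end{proposition}

\begin{proof}
Here $\bD a_j=\delta a_j$ and $\bF=\Omega/\hbar+\delta\sfA$. By Lemma
\ref{lem:easy}(4), $e^{-\Omega/\hbar}\Phi_\sfA$ is $(-1)^{k(k+1)/2}$ times
the sum of the brackets in which $\delta a_1,\ldots,\delta a_k$ are shuffled
with $i\ge0$ copies of $\delta\sfA$. Such a bracket vanishes unless $k+i$ is
even. Moving the $1$-forms on $X$ to the right of all the $\psi$'s produces
the sign of the shuffle times $(-1)^{i(i-1)/2}$. The definition of
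$\tau_{k+i}$ contains the sign $(-1)^{(k+i)/2}$. The three exponents add up
to $k+(k^2+i^2)/2$, which is even. This proves the first claim, and the
second follows from Theorem \ref{thm:chain}.
\end{proof}

\section{The higher algebraic index theorem}\label{sec:index}

\subsection{The pairing}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, not necessarily
compact. Take $X=M$, $T=TM$ and $\calB=M_r(\K)$. Fix a Fedosov connection
$D=\nabla+\frac1\hbar\ad A$ on $\calW^+$, with Weyl curvature
$\Omega=\hbar\hat R+\nabla A+\frac1\hbar A^2$; see \cite{Fe96}. Its flat
sections form the quantization $\calA^\hbar$, and
$\calA^{((\hbar))}=\calA^\hbar[\hbar^{-1}]$. For closed forms
$\alpha_{2l}\in\Omega^{2l}(M)((\hbar))$, $0\le l\le k$, put
$\alpha=\sum_l\alpha_{2l}$ and
\[
 \sfQ(\alpha)(c)=\frac1{(\tpi)^n}\int_M\alpha\wedge\Psi(c).
\]
This is the cochain of \cite[\S3.3]{PPT10}. It has components of even degree
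at most $2k$, since $\tau_{2j}=0$ for $j>n$. By Proposition \ref{prop:flat}
and Stokes' theorem, it is a $(b+B)$-cocycle on $\calA^{((\hbar))}_\cpt$.

Let $P_1,P_2\in M_r(\calA^\hbar(M))$ be idempotents which agree outside a
compact set. Their pairing with $\sfQ(\alpha)$ is
\[
 \la\sfQ(\alpha),P_1-P_2\ra=\frac1{(\tpi)^n}\int_M\alpha\wedge
 \big(\Psi(\Ch P_1)-\Psi(\Ch P_2)\big).
\]
The leading terms $p_i=P_i|_{y=0,\hbar=0}$ are idempotent matrices of
functions. Their images $V_i$ carry the Grassmann connections $p_i\circ d$,
with curvatures $p_i(dp_i)^2$. As in \cite{PPT10}, characteristic forms are
obtained by dividing curvatures by $\tpi$. Thus $\hat A(M)=\hat A(R/\tpi)$
and $\Ch(V_i)=\tr\big(p_i\exp((dp_i)^2/\tpi)\big)$. The difference
$\Ch(V_1-V_2)$ has compact support.

\subsection{The index formula}

\begin{theorem}\label{thm:mfd}
For all $\alpha$, $P_1$ and $P_2$ as above, formula \eqref{eq:main} holds.
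\end{theorem}

\begin{proof}
Let $P$ be one of the two idempotents and $p$ its leading term. The
substitution $y\mapsto sy$, $\hbar\mapsto s^2\hbar$ is a ring endomorphism of
$\calW^+$ for every $s\in[0,1]$. Hence
\[
 P(s)=P(sy,s^2\hbar)
\]
is a smooth family of idempotents from $p$ to $P$. Put
\[
 \sfA(s)=(1-s)\,(2p-1)\,dp+s\,A/\hbar .
\]
At $s=1$, Proposition \ref{prop:flat} gives
$\Phi_{\sfA(1)}(\Ch P)=e^{\Omega/\hbar}\Psi(\Ch P)$. At $s=0$, the identities
$p\,dp+dp\,p=dp$ and $p\,dp\,p=0$ give
\[
 \bD p=0,\qquad \bF=\hat R+(dp)^2 .
\]
So only the component of degree zero of $\Ch p$ contributes, and
$\Phi_{\sfA(0)}(\Ch p)=\la p\ra_{\hat R+(dp)^2}$. By Lemma \ref{lem:gauss}
and Corollary \ref{cor:homotopy},
\begin{equation}\label{eq:local}
 \Psi(\Ch P)=e^{-\Omega/\hbar}\hat A(R)\tr\big(p\,e^{(dp)^2}\big)
 +d\big(e^{-\Omega/\hbar}\eta_P\big).
\end{equation}
The form $\eta_P$ depends locally on $P$, so $\eta_{P_1}-\eta_{P_2}$ has
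compact support. Subtract the two equations \eqref{eq:local}, multiply by
$\alpha_{2l}$ and integrate. The exact term drops out. In the other term only
the part of degree $2n-2l$ matters, and dividing all curvatures by $\tpi$
takes out a factor $(\tpi)^{n-l}$. This gives \eqref{eq:main}.
\end{proof}

\section{The case of orbifolds}\label{sec:orb}

On an orbifold the same argument runs on the space of loops, with the normal
directions placed in the coefficient algebra $\calB$. We describe this
algebra, and write elements of the crossed product as matrices over it.

\subsection{Preliminaries}
Let $M$ be a symplectic orbifold of dimension $2n$, reduced or not, presented
by a proper \'etale groupoid $\sfG_1\rightrightarrows\sfG_0$. Fix a Fedosov
connection on $\sfG_0$ with $\nabla$ and $A$ invariant. An arrow $h$ pulls a
germ $a$ at $t(h)$ back to a germ $a\cdot h$ at $s(h)$. The crossed product
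$\calA^\hbar\rtimes\sfG$ consists of the compactly supported sections of
$s^{-1}\calA^\hbar$ over $\sfG_1$, with
\[
 (aa')(h)=\sum_{h_1h_2=h}\big(a(h_1)\cdot h_2\big)\,a'(h_2).
\]
Idempotents may be taken in the larger algebra $\mathfrak A$ which is
obtained by allowing supports that are proper over $M$, and then adjoining a
unit.

Let $X=\{g\in\sfG_1\mid s(g)=t(g)\}$, and let $\iota:X\to\sfG_0$ be the source
map. The groupoid acts on $X$ by conjugation, and the quotient is the inertia
orbifold $\tM$. Let $m$ be the locally constant function on $\tM$ given by
the order of the generic isotropy group. Each loop $g$ acts on the fibre at
$g$ of a pulled back $\sfG$-bundle, and we call this automorphism $\theta$.
We have $\iota^*T\sfG_0=T\oplus N$, where $T=TX$ is the fixed part of
$\theta$ and $N$ is its symplectic complement, of rank $2\ell$. As $\theta$
is parallel, $\nabla$ preserves this splitting. Let $R$ and $R^N$ be the two
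curvatures.

Choose an invariant compatible complex structure on $N$, and an invariant
unitary connection $\nabla^\perp$ with curvature $R^\perp$. Invariance
implies that $\theta$ is unitary and parallel for $\nabla^\perp$. Traces and
determinants on $N$ are complex. We put
\begin{equation}\label{eq:omega}
 \Omega_\theta=\iota^*\Omega+\tfrac\hbar2\tr R^\perp .
\end{equation}

\subsection{The twisted trace}
The functional in the next lemma is Fedosov's \cite{Fe00}.

\begin{lemma}\label{lem:twisted}
Let $g$ be a unitary map of a Hermitian vector space $N$, with $1-g$
invertible. On the Weyl algebra of $N$ there is a unique continuous
$\K$-linear functional with
\[
 \tr_g(aa')=\tr_g\big((a'\circ g)\,a\big),\qquad
 \tr_g(1)=\det(1-g^{-1})^{-1}.
\]
It is invariant under symplectic maps which commute with $g$. For
$Y\in\mathfrak u(N)$ commuting with $g$ one has, as formal series in $Y$,
\begin{equation}\label{eq:char}
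 \tr_g\big(e^{\hat Y}\big)=\frac{e^{-\frac12\tr Y}}{\det(1-g^{-1}e^{-Y})}.
\end{equation}
\end{lemma}

\begin{proof}
For a linear function $f$, the functional kills $af-(f\circ g)a$, whose term
of top degree is the commutative product of $f-f\circ g$ and $a$. Every
linear function has the form $f-f\circ g$. Uniqueness follows by induction on
the degree, and it implies invariance.

For the rest, diagonalize $g$ and $Y$ together and take tensor products. This
reduces us to $N=\C$, $g=\zeta$ and $Y=x$. A suitable multiple $w$ of
$\bar z/\hbar$ satisfies $[w,z]=1$, and acts on $\C[z]$ as $\partial_z$. For
the moment let $|\zeta|>1$. For a polynomial $a$ in $z$ and $w$, let
$\tr_\zeta(a)$ be the trace of $\zeta^{-z\partial_z}a$ in the basis $z^\nu$.
This series converges to a rational function of $\zeta$, with no pole other
than $\zeta=1$. It satisfies the twisted trace identity for the automorphism
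$z\mapsto\zeta z$, $w\mapsto\zeta^{-1}w$. Since
$\hat Y=-x(z\partial_z+\frac12)$, it also satisfies
\[
 \tr_\zeta\big(e^{\hat Y}\big)=\sum_{\nu\ge0}\zeta^{-\nu}e^{-x(\nu+1/2)}
 =\frac{e^{-x/2}}{1-\zeta^{-1}e^{-x}} .
\]
By rationality, these identities persist for $|\zeta|=1$, $\zeta\ne1$.
Finally, a monomial of degree $j$ in $z,\bar z$ is sent to a multiple of
$\hbar^{j/2}$, and to $0$ if $j$ is odd. So $\tr_\zeta$ extends to power
series.
\end{proof}

If $\theta$ also acts on $\C^I$, for a finite set $I$, by a constant matrix,
put
\begin{equation}\label{eq:B}
 \calB=\{a\in\calW(N)\otimes M_I(\C)\mid a\circ\theta=\theta a\theta^{-1}\},
 \qquad \Tr(a)=\tr_\theta\tr(\theta a).
\end{equation}
By Lemma \ref{lem:twisted}, $\Tr$ is a parallel trace on $\calB$. So Sections
\ref{sec:weyl} and \ref{sec:conn} apply, with $R_\calB=\hat R^N$. The
invariant form $\iota^*A/\hbar$ takes values in $\calW(T)\otimes\calB$, and
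its curvature $F$ is $\iota^*\Omega/\hbar$.

\subsection{Cyclic cocycles on the crossed product}
For $x\in\sfG_0$ and $a\in\mathfrak A$, define a matrix of germs at $x$,
indexed by the arrows with source $x$:
\[
 \lambda(a)_{h,h'}=a(hh'^{-1})\cdot h',\qquad \lambda(1)=1 .
\]
This is the regular representation. The product formula shows that $\lambda$
is multiplicative. It is equivariant when an arrow $f$ acts on basis vectors
by $e_h\mapsto e_{hf^{-1}}$.

If $a$ has no scalar part, then $\lambda(a)$ is locally a finite matrix.
Indeed, let $K$ be a compact neighbourhood of $x$. The nonzero entries over
$K$ have $t(h)$ and $t(h')$ in a compact set $L$. By properness, the arrows
from $K$ to $L$ form a compact set. Near $x$ they therefore lie in finitely
many sheets of $s$, which are permuted by the isotropy group of $x$. We take
these sheets as the index set $I$, or $r$ copies of them for $r\times r$
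matrices. Along $X$, the matrix $\lambda(a)$ is then a flat section of
$\calW(T)\otimes\calB$, with $\calB$ as in \eqref{eq:B}. Enlarging $I$ only
adds zeros.

For closed forms $\alpha_{2j}\in\Omega^{2j}(\tM)((\hbar))$, $0\le j\le k$,
and their sum $\alpha$, put
\begin{equation}\label{eq:Qorb}
 \sfQ(\alpha)(c)=\int_{\tM}\frac1{(\tpi)^{n-\ell}\,m}\,
 \alpha\wedge\Psi(\lambda c).
\end{equation}
The integrand is invariant, because $\lambda$ is equivariant. It has compact
support in $\tM$ when $c$ is a chain of $\calA^{((\hbar))}\rtimes\sfG$. By
Proposition \ref{prop:flat} and Stokes' theorem, $\sfQ(\alpha)$ is a
$(b+B)$-cocycle on this algebra.

\begin{remark}
Let us check that \eqref{eq:Qorb} is the cocycle of \cite[\S5.3]{PPT10}. That
cocycle is obtained by reduction to loops \cite[\S2]{PPT07}. One sends
$c=a_0\otimes\cdots\otimes a_q$ to the family
\[
 c_g=\sum_{g_0\cdots g_q=g}\big(a_0(g_0)\cdot g_1\cdots g_q\big)\otimes
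 \big(a_1(g_1)\cdot g_2\cdots g_q\big)\otimes\cdots\otimes a_q(g_q),
 \qquad g\in X.
\]
One then applies \eqref{eq:psi}, with $\tr_g$ on the normal factor, to get a
compactly supported form $\xi$ on $X$, and integrates $\alpha\wedge\xi$ over
$X$. On the other hand, the matrix trace in $\Psi(\lambda c)$ at $g$ gives
\[
 \sum_{h,h_1,\ldots,h_q}\lambda(a_0)_{hg,h_1}\otimes\lambda(a_1)_{h_1,h_2}
 \otimes\cdots\otimes\lambda(a_q)_{h_q,h}=\sum_h c_{hgh^{-1}}\cdot h,
\]
by the substitution $h_j=g_j\cdots g_qh$. Hence
$\Psi(\lambda c)=\sum_hh^*\xi$. A generic point of an orbit in $X$ is reached
from $g$ by exactly $m$ arrows. Therefore
$\int_{\tM}\frac1m\,\alpha\wedge\Psi(\lambda c)=\int_X\alpha\wedge\xi$, as
required. The constant in \cite[\S5.3]{PPT10} is printed as
$(\tpi)^{-\ell}$. It has to be $(\tpi)^{-(n-\ell)}$, as the case of a
manifold shows.
\end{remark}

\subsection{The index formula for orbifolds}
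Let $P_1,P_2\in M_r(\mathfrak A)$ be idempotents with
$P_1-P_2\in M_r(\calA^\hbar\rtimes\sfG)$. Their pairing with $\sfQ(\alpha)$
is \eqref{eq:Qorb} for $c=\Ch P_1-\Ch P_2$. Let $p_i$ be the leading term of
$\lambda(P_i)$. Its image $V_i$ is the orbifold vector bundle determined by
$P_i$, and it carries the invariant connection $p_i\circ d$. Put
\[
 \Ch_\theta(\iota^*V_i)=\tr\big(\theta\,p_i\exp((dp_i)^2/\tpi)\big).
\]
If $P_1$ and $P_2$ have a nonzero scalar part, these expressions are computed
with a finite index set $I$. Enlarging $I$ adds the same constant block to
$\lambda(P_1)$ and $\lambda(P_2)$. All forms we consider are additive under
direct sums, so their differences do not depend on $I$. Following
\cite{PPT10}, we write
\[
 \Ch_\theta(\lambda_{-1}N)=\det\big(1-\theta^{-1}\exp(-R^\perp/\tpi)\big).
\]

\begin{theorem}\label{thm:orb}
For all $\alpha$, $P_1$ and $P_2$ as above,
\[
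 \la\sfQ(\alpha),P_1-P_2\ra=\sum_{j=0}^k\int_{\tM}\frac1{(\tpi)^j\,m}\,
 \frac{\alpha_{2j}\wedge\hat A(\tM)\Ch_\theta(\iota^*V_1-\iota^*V_2)
 \exp\big(-\frac{\Omega_\theta}{\tpi\,\hbar}\big)}
 {\Ch_\theta(\lambda_{-1}N)} .
\]
\end{theorem}

\begin{proof}
Let $P$ be the restriction of $\lambda(P_1)$ or $\lambda(P_2)$ to $X$, and
$p$ its leading term. Define $P(s)$ as in the proof of Theorem \ref{thm:mfd},
rescaling the tangential and the normal variables. The difference
$\Gamma=\nabla^\perp-\nabla|_N$ is a $1$-form with values in
$\mathfrak{sp}(N)$, and it commutes with $\theta$. Put
\[
 \sfA(s)=(1-s)\big(\hat\Gamma+(2p-1)\,dp\big)+s\,\iota^*A/\hbar .
\]
Both families take values in $\calW(T)\otimes\calB$. The form $\sfA(0)$ does
not involve the tangential variables. So at $s=0$ we have $\bD p=0$ and
$\bF=\hat R+C$, with $C=\hat R^\perp+(dp)^2\in\Omega^2(X;\calB)$. Lemmas
\ref{lem:gauss} and \ref{lem:twisted} give
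\[
 \Phi_{\sfA(0)}(\Ch p)=\hat A(R)\Tr(p\,e^C)
 =\hat A(R)\,\frac{e^{-\frac12\tr R^\perp}}{\det(1-\theta^{-1}e^{-R^\perp})}\,
 \tr\big(\theta\,p\,e^{(dp)^2}\big).
\]
By Proposition \ref{prop:flat} and Corollary \ref{cor:homotopy},
\[
 \Psi(\Ch P)=\frac{e^{-\Omega_\theta/\hbar}\hat A(R)
 \tr\big(\theta\,p\,e^{(dp)^2}\big)}{\det(1-\theta^{-1}e^{-R^\perp})}
 +d\big(e^{-\iota^*\Omega/\hbar}\eta_P\big).
\]
The form $\eta_P$ is given by a local formula in invariant data. So the
difference of the two forms $\eta_P$ is a global form on $\tM$. It has
compact support, because $P_1-P_2$ does and $\tM\to M$ is proper. Subtract,
insert the result in \eqref{eq:Qorb} and apply Stokes' theorem. Against
$\alpha_{2j}$ only the part of degree $2(n-\ell-j)$ matters, and normalizing
the curvatures takes out a factor $(\tpi)^{n-\ell-j}$.
\end{proof}

\begin{remark}\label{rem:half}
The formula in \cite[\S5.6]{PPT10} has $\iota^*\Omega$ in place of
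$\Omega_\theta$. The two formulas agree when $c_1(N)=0$ in real cohomology.
This covers manifolds, isolated singularities, and cotangent bundles of
orbifolds, where $N$ is a complexification. They also agree in general if the
Weyl curvature along $X$ is redefined by lifting $R^\perp$ in normal order,
that is, as $\hat R^\perp+\frac12\tr R^\perp$.

With $\Omega$ as defined in \cite[\S3.1]{PPT10}, the correction cannot be
omitted. Here is a check which does not use Theorem \ref{thm:orb}. Let $\Z/2$
act on $\C P^2$ by $\operatorname{diag}(1,1,-1)$, and take Fedosov's
connection with $\Omega=-\omega$. For the grading $\deg y=1$, $\deg\hbar=2$,
one has $A=A_1+A_3+\cdots$, with $A_1$ linear and $A_3$ cubic in the fibre
variables. Let $\alpha$ be $1$ on the sector $\C P^1$ and $0$ elsewhere, and
pair with the idempotent which averages over the group. On this sector
$\theta=-1$ and $\tr_\theta(a)=\frac12a(0)$, and the density to be integrated
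is $\hbar^{-2}\tau_2(1\otimes A\otimes A)$. Its term of order $\hbar^0$ comes
from the pair $A_1,A_3$. It vanishes, since $A_3$ can receive only one
derivative. This agrees with Theorem \ref{thm:orb}, because
$e^{-x/2}/(1+e^{-x})$ is even in $x$. The uncorrected factor
$1/(1+e^{-x})=\frac12+\frac x4+\cdots$ would give a nonzero multiple of
$\deg N=1$.
\end{remark}

\appendix
\section{Conventions on cyclic homology}

For a unital $\K$-algebra $\calA$, the normalized chains of degree $k$ are
$\calA\otimes(\calA/\K)^{\otimes k}$. The two differentials are
\begin{align*}
 b(a_0\otimes\cdots\otimes a_k)&=\sum_{i=0}^{k-1}(-1)^i
 a_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_k\\
 &\qquad+(-1)^ka_ka_0\otimes a_1\otimes\cdots\otimes a_{k-1},\\
 B(a_0\otimes\cdots\otimes a_k)&=\sum_{i=0}^k(-1)^{ik}\,
 1\otimes a_i\otimes\cdots\otimes a_k\otimes a_0\otimes\cdots\otimes a_{i-1}.
\end{align*}
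For a nonunital algebra one adjoins a unit and discards the chain $1$ in
degree zero. Cochains are extended to matrices by the matrix trace; see
\cite{Lo}. The Chern character of an idempotent $P$ is
\[
 \Ch P=P+\sum_{j\ge1}(-1)^j\frac{(2j)!}{j!}
 \Big(P-\frac12\Big)\otimes P^{\otimes2j}.
\]
It satisfies $(b+B)\Ch P=0$. Indeed $BP=1\otimes P$, and the chain
$(P-\frac12)\otimes P^{\otimes2j}$ is sent by $b$ to
$\frac12\cdot1\otimes P^{\otimes(2j-1)}$ and by $B$ to
$(2j+1)\cdot1\otimes P^{\otimes(2j+1)}$.

\end{document}
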